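\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mm}{\mathfrak m}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{\bf Depth of square free monomial factors by one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J\subsetneq I$ be square free monomial ideals such that $I\setminus J$
contains $r$ square free monomials of degree $d$, $s$ of degree $d+1$, and none
of degree less than $d$. A theorem of D.~Popescu says that $\depth I/J=d$ when
$r>s$. We obtain both inequalities in this equality from a single short exact
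sequence, without Koszul cycles, Hilbert series or extension of the field.
Popescu's results on ideals with $r\geq s$ and on factors of Stanley depth $d$
follow in a few lines.

\vskip 0.4 true cm
\noindent
{\it Key words}: Monomial ideals, Depth, Stanley depth.\\
{\it 2020 Mathematics Subject Classification}: Primary 13C15, Secondary 13D07,
13F55.
\end{abstract}

\section*{Introduction}

Fix a field $K$, an integer $d\geq 1$ and square free monomial ideals
$J\subsetneq I$ of $S=K[x_1,\ldots,x_n]$. Assume that the generators of $I$ have
degree at least $d$ and those of $J$ have degree at least $d+1$. Write $r$ and
$s$ for the numbers of square free monomials in $I\setminus J$ of degrees $d$ and
$d+1$. Popescu \cite[Theorem 2.2]{P} proved that, in every characteristic,
$$r>s\quad\Longrightarrow\quad\depth_S I/J=d.$$
He then deduced that $\sdepth_SI/J=d$ implies $\depth_SI/J=d$. This is a case of
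Stanley's inequality $\sdepth\geq\depth$, which is now known to fail in general
\cite{DGKM}.

We know of two earlier proofs. Both take the bound $\depth_SI/J\geq d$ from a
separate argument (\cite[Lemma 1.1]{P}, based on \cite[Proposition 3.1]{HVZ}), and
both bring in a second tool for the opposite bound. Popescu computes the Koszul
differential on suitable chains and finds a cycle which is not a boundary. Shen
\cite[Theorem 2.4]{Sh}, whose proof is the simpler one, computes the Hilbert
series $H$ of $I/J$. In our case his argument is that the coefficient $s-r$ of
$(1-t)^{d+1}H(t)$ cannot be negative if the depth exceeds $d$. This positivity
comes from the theory of Hilbert depth \cite{BKU}, \cite{U}; a direct proof of it
extends the field and chooses a regular sequence of linear forms. Shen's method
also gives inequalities in higher degrees, which we do not consider.

Our point is that no second tool is needed. The lower bound can be proved by
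splitting off the monomials of degree $d$ and applying $\Ext_S(K,-)$. The same
long exact sequence, read a little further, contains a linear map from $K^r$ to a
space of dimension at most $s$, whose kernel is $\Ext^d_S(K,I/J)$. When $r>s$ the
kernel is nonzero, and the map never has to be computed. The whole proof consists
of Lemma \ref{level} and Theorem \ref{main}. It quotes only Rees's description of
depth by $\Ext$.

The filtration we use is the classical one by skeletons. The closest source is
the paper of Herzog, Soleyman Jahan and Zheng \cite[Section 1]{HSZ}, which extends
work of Smith and Hibi. It contains the direct sum decomposition behind Lemma
\ref{level}, and it bounds depth from below by the same descending induction. What
we add is to carry a bound on the dimension of $\Ext^d$ through this induction, as
one does for the Morse inequalities of a cell complex. We have not seen Popescu's
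theorem proved in this way.

Section 1 treats a special case and Section 2 proves the theorem. In the last two
sections we recover \cite[Corollary 3.4]{P} and \cite[Theorem 4.3]{P}.

\section{Factors with square free monomials in one degree}

From now on $J\subseteq I$ are arbitrary square free monomial ideals of $S$; the
cases $J=0$ and $J=I$ are allowed. Let $P_{I\setminus J}$ be the set of square
free monomials in $I\setminus J$. Put $\mm=(x_1,\ldots,x_n)$, identify $K$ with
$S/\mm$, and consider the $K$-vector spaces
$$E^i(M)=\Ext^i_S(K,M).$$
We use two textbook facts, due to Rees, about a finitely generated graded
$S$-module $M\neq 0$ (see \cite[Theorem 1.2.5 and Lemma 1.2.4]{BH}).
\begin{enumerate}
\item[(R1)] $\depth_SM$ is the least $i$ such that $E^i(M)\neq 0$.
\item[(R2)] If $y_1,\ldots,y_d\in\mm$ is an $M$-regular sequence, then
$$E^d(M)\cong\Hom_S(K,M/(y_1,\ldots,y_d)M).$$
\end{enumerate}

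\begin{Lemma}\label{level}
Suppose that $P_{I\setminus J}$ consists of $r$ monomials, all of degree $d$. Then
$E^i(I/J)=0$ for $i<d$, and $E^d(I/J)\cong K^r$.
\end{Lemma}

\begin{proof}
A monomial lies in a square free monomial ideal exactly when the product of the
variables dividing it does. Sorting the monomials of $I\setminus J$ by this
product gives
$$I/J=\bigoplus_{f\in P_{I\setminus J}}f\,K[x_j: x_j\mid f].$$
If $x_j\nmid f$, then $x_jf\in I$ is square free of degree $d+1$, so $x_jf\in J$.
Hence the summand of $f$ is a submodule isomorphic to $S/(x_j:x_j\nmid f)$. On it
the $d$ variables dividing $f$ form a regular sequence with quotient $K$. By (R1)
and (R2), each summand has $E^i=0$ for $i<d$ and $E^d\cong K$.
\end{proof}

\section{The main theorem}

The argument can already be seen in three variables.

\begin{Example}
Take $n=3$, $I=(x_1,x_2,x_3)$ and $J=(x_1x_3)$, so that $d=1$, $r=3$, $s=2$. For
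$L=J+(x_1x_2,x_2x_3)$ we have $P_{I\setminus L}=\{x_1,x_2,x_3\}$ and
$P_{L\setminus J}=\{x_1x_2,x_2x_3\}$. Lemma \ref{level} applies to both $I/L$ and
$L/J$. It gives $E^0(I/J)=0$ and an exact sequence
$0\to E^1(I/J)\to K^3\to K^2$. Thus $\depth_SI/J=1$.
\end{Example}

\begin{Theorem}\label{main}
Suppose that $P_{I\setminus J}$ has $r$ elements of degree $d$, $s$ elements of
degree $d+1$, and none of degree less than $d$. Then $E^i(I/J)=0$ for $i<d$, and
$$r-s\leq\dim_KE^d(I/J)\leq r.$$
In particular, if $r>s$ then $\depth_SI/J=d$, for every field $K$.
\end{Theorem}

\begin{proof}
We use descending induction on $d$, for all pairs $J\subseteq I$ at once. If $d>n$
then $I=J$ and $r=s=0$, so the claim is trivial. Otherwise let $L$ be generated by
$J$ and the elements of $P_{I\setminus J}$ of degree greater than $d$. These
elements form $P_{L\setminus J}$, and the remaining $r$ form $P_{I\setminus L}$.
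Consider the exact sequence
$$0\to L/J\to I/J\to I/L\to 0.$$
By induction, $E^i(L/J)=0$ for $i\leq d$ and $\dim_KE^{d+1}(L/J)\leq s$. By Lemma
\ref{level}, $E^i(I/L)=0$ for $i<d$ and $E^d(I/L)\cong K^r$. So the long exact
sequence gives $E^i(I/J)=0$ for $i<d$ and an exact sequence
$$0\to E^d(I/J)\to K^r\to E^{d+1}(L/J),$$
from which both inequalities follow. The last assertion follows by (R1).
\end{proof}

\begin{Example}
When $r=s$, these numbers do not decide whether the depth is $d$. Let $d=1$ and
$J=0$. The ideal $(x_1)$ of $K[x_1,x_2]$ has $r=s=1$ and depth $2$. The ideal
$(x_1,x_2,x_3)$ of $K[x_1,x_2,x_3]$ has $r=s=3$ and depth $1$.
\end{Example}

\section{The case of an ideal}

For an ideal which is not principal, equality may be allowed in the hypothesis.

\begin{Corollary}[{\cite[Corollary 3.4]{P}}]\label{ideal}
Let $I$ be generated by $r\geq 2$ distinct square free monomials of degree $d$,
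and let $s$ be the number of square free monomials of degree $d+1$ in $I$. If
$r\geq s$, for instance if $r\geq\binom{n}{d+1}$, then $\depth_SI=d$.
\end{Corollary}

\begin{proof}
If $n\leq d+1$ then $s\leq 1<r$, and Theorem \ref{main} applies with $J=0$. Let
$n\geq d+2$ and let $f$ be one of the generators. The set $P_{I\setminus(f)}$ has
$r-1$ elements of degree $d$ and $s-(n-d)<r-1$ elements of degree $d+1$. Hence
$\depth_SI/(f)=d$ by Theorem \ref{main}. Since $(f)\cong S$ has depth $n\geq d+2$,
the long exact sequence gives $E^i(I)\cong E^i(I/(f))$ for $i\leq d$. Now apply
(R1).
\end{proof}

\begin{Remark}
For $n\geq d+2$ this proof uses only the weaker inequality $s<r+n-d-1$.
\end{Remark}

\section{Factors of minimal Stanley depth}

Let $J\subsetneq I$ and order $P_{I\setminus J}$ by divisibility. By \cite{HVZ},
$\sdepth_SI/J$ is the largest $k$ such that $P_{I\setminus J}$ is a disjoint union
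of intervals $[u,v]$ with $\deg v\geq k$. The reduction below, through Hall's
theorem and a smaller ideal, is Popescu's. We include it for completeness.

\begin{Theorem}[{\cite[Theorem 4.3]{P}}]
Suppose that $P_{I\setminus J}$ has no element of degree less than $d$. If
$\sdepth_SI/J=d$, then $\depth_SI/J=d$.
\end{Theorem}

\begin{proof}
For a set $A\subseteq P_{I\setminus J}$ of monomials of degree $d$, let $\Gamma(A)$
be the set of their multiples of degree $d+1$ in $P_{I\setminus J}$. Suppose that
$|\Gamma(A)|\geq|A|$ for all $A$. Then Hall's marriage theorem \cite{H} assigns to
the elements $f\in P_{I\setminus J}$ of degree $d$ pairwise distinct multiples
$b_f\in P_{I\setminus J}$ of degree $d+1$. The intervals $[f,b_f]=\{f,b_f\}$,
together with the remaining elements taken as singletons, show that
$\sdepth_SI/J\geq d+1$. This is a contradiction.

So $|\Gamma(A)|<|A|$ for some $A$. Put $I'=J+(A)$. The elements of
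$P_{I'\setminus J}$ of degrees $d$ and $d+1$ form the sets $A$ and $\Gamma(A)$, so
$E^d(I'/J)\neq 0$ by Theorem \ref{main}. The same theorem gives
$E^{d-1}(I/I')=0$, so $E^d(I'/J)$ embeds in $E^d(I/J)$. It also gives $E^i(I/J)=0$
for $i<d$. Thus $\depth_SI/J=d$ by (R1).
\end{proof}

\end{document}
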